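\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Uniformizing non-proper Gromov hyperbolic spaces]{A short proof of the uniformization theorem for non-proper Gromov hyperbolic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gao, Guo and He recently removed properness from the uniformization theorem of Bonk, Heinonen and Koskela: quasiisometry classes of complete roughly starlike Gromov hyperbolic length spaces correspond bijectively to quasisimilarity classes of bounded uniform spaces. We give a short, self-contained proof. It uses neither the stability of quasigeodesics nor thin triangles, and it needs no identification of boundaries. One direction comes from repeatedly bisecting a curve, and shows that the deformation $X_\varepsilon$ of such a $\delta$-hyperbolic space is $50$-uniform whenever $\varepsilon\delta\le\log2$. The other comes from a single estimate for Gromov products in a uniform space.
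\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
We begin with the two classes of spaces to be compared. The \emph{Gromov product} in a metric space is $(x|y)_w=\frac12(|x-w|+|y-w|-|x-y|)$.

\begin{defn}[Gromov hyperbolic spaces]
A length space $X$ is \emph{$\delta$-hyperbolic} if
\begin{equation}\label{eq:hyp}
(x|z)_w\ge (x|y)_w\wedge(y|z)_w-\delta\qquad\text{for all }x,y,z,w\in X.
\end{equation}
\end{defn}

Rough starlikeness, which says that every point is near a substitute for a geodesic ray, is recalled in Definition~\ref{def:star}. For a noncomplete metric space $(\Omega,d)$ with completion $\overline\Omega$, put $\partial\Omega=\overline\Omega\setminus\Omega$ and $d_\Omega(x)=\dist(x,\partial\Omega)$.

\begin{defn}[Uniform spaces]
Let $A\ge1$. A noncomplete metric space $(\Omega,d)$ with $d_\Omega>0$ is \emph{$A$-uniform} if any $x,y\in\Omega$ are the endpoints of a curve $\gamma$ such that
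\[
\ell(\gamma)\le A\,d(x,y)\quad\text{and}\quad
\ell(\gamma[x,u])\wedge\ell(\gamma[u,y])\le A\,d_\Omega(u)\ \text{ for all }u\in\gamma .
\]
\end{defn}

The condition $d_\Omega>0$ is automatic for locally compact spaces. It is tacit in \cite{GGH}, where it is needed to define the quasihyperbolic metric.

As in \cite{BHK,GGH}, a \emph{quasiisometry} is a bi-Lipschitz homeomorphism.

\begin{defn}[Quasisimilarity]
Let $\eta$ be a homeomorphism of $[0,\infty)$, $L\ge1$ and $0<\lambda\le1$. A homeomorphism $f\colon(\Omega,d)\to(\Omega',d')$ of noncomplete spaces is a \emph{quasisimilarity} with data $(\eta,L,\lambda)$ if it is \emph{$\eta$-quasisymmetric}, that is,
\begin{equation}\label{eq:qs}
\frac{d'(fx,fy)}{d'(fx,fz)}\le\eta\Big(\frac{d(x,y)}{d(x,z)}\Big)\qquad\text{for distinct }x,y,z,
\end{equation}
and if every $x\in\Omega$ has a number $c_x>0$ with
\begin{equation}\label{eq:sim}
L^{-1}c_x\,d(y,z)\le d'(fy,fz)\le Lc_x\,d(y,z)\qquad\text{for }y,z\in B(x,\lambda d_\Omega(x)).
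\end{equation}
\end{defn}

Two conformal deformations connect the two classes. The \emph{uniformization} $\mathcal D$ takes $X$, with a base point $w$ and a parameter $\varepsilon>0$, to $X_\varepsilon=(X,d_\varepsilon)$. The \emph{quasihyperbolization} $\mathcal Q$ takes $(\Omega,d)$ to $(\Omega,k)$. Here
\[
d_\varepsilon(x,y)=\inf_\gamma\int_\gamma e^{-\varepsilon|u-w|}\,ds(u),\qquad
k(x,y)=\inf_\gamma\int_\gamma\frac{ds(u)}{d_\Omega(u)},
\]
where $\gamma$ runs over the rectifiable curves from $x$ to $y$.

Bonk, Heinonen and Koskela \cite[Theorem 1.1]{BHK} proved that $\mathcal D$ and $\mathcal Q$ are mutually inverse, up to quasiisometry and quasisimilarity, for proper geodesic roughly starlike hyperbolic spaces and bounded locally compact uniform spaces. They asked what happens in infinite dimensions. V\"ais\"al\"a developed hyperbolic geometry without geodesics \cite{V1} and treated domains in Banach spaces \cite{V2}. Allu and Jose \cite{AJ} studied $\mathcal D$ for length spaces. The full correspondence was then obtained by Gao, Guo and He \cite{GGH}.

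\subsection{Main results}
Our purpose is to give a short proof of their theorem.

\begin{thm}[{\cite[Theorem 1.4]{GGH}}]\label{thm:main}
The operations $\mathcal D$ and $\mathcal Q$ induce mutually inverse bijections between the quasiisometry classes of complete roughly starlike Gromov hyperbolic spaces and the quasisimilarity classes of bounded uniform spaces.
\end{thm}

It is a formal consequence of the next three statements. In the first, $H_0$ is the constant of rough starlikeness at $w$ from Lemma~\ref{lem:star}.

\begin{thm}\label{thm:D}
Let $X$ be a complete roughly starlike $\delta$-hyperbolic space, let $w\in X$, and let $\varepsilon>0$ satisfy $\varepsilon\delta\le\log2$. Then $X_\varepsilon$ is a $50$-uniform length space of diameter at most $4/\varepsilon$. Its quasihyperbolic metric $k_\varepsilon$ satisfies
\[
\tfrac14e^{-\varepsilon H_0}\,\varepsilon|x-y|\le k_\varepsilon(x,y)\le\varepsilon|x-y|.
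\]
\end{thm}

\begin{thm}\label{thm:Q}
If $\Omega$ is a bounded $A$-uniform space, then $(\Omega,k)$ is a complete roughly starlike $\delta$-hyperbolic space, with constants depending only on $A$.
\end{thm}

\begin{thm}\label{thm:maps}
A homeomorphism between bounded uniform spaces is a quasisimilarity if and only if it is a quasiisometry for the quasihyperbolic metrics.
\end{thm}

We do not require uniform spaces to be length spaces. Since $X_\varepsilon$ is one, Theorem~\ref{thm:main} holds whether or not this requirement is imposed.

\subsection{Comments on the proof}
The argument in \cite{GGH} follows \cite{BHK}. Its Gehring--Hayman inequality rests on the stability of quasigeodesics, a projection lemma and a curve-shortening procedure. Hyperbolicity of $(\Omega,k)$ is derived from thin triangles, and rough starlikeness from an identification of boundaries. Quasisymmetry is checked separately for $\mathcal D$ and for $\mathcal D\circ\mathcal Q$, using a theorem on weakly quasisymmetric maps. We replace all of this by two observations.

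First, if $\varepsilon\delta\le\log 2$, then halving the deformed length of a curve costs at most a factor $2$ in $e^{-\varepsilon(x|y)_w}$, provided that we keep the right half. The two factors cancel, and the Gehring--Hayman inequality follows (Section~\ref{sec:D}). Bisection is a familiar device from the proofs of exponential divergence \cite[Proposition III.H.1.6]{BH} and of Frink's chain lemma \cite[Section 2.2]{BuS}. The resulting estimate for $d_\varepsilon$ is that of \cite[Lemma 4.10]{BHK} and \cite{AJ}, now with absolute constants.

Second, in a bounded uniform space, ratios of $e^{-(x|y)_w}$ and ratios of $d_\Omega(x)+d(x,y)$ control each other. We prove this for \emph{every} length metric that is bi-Lipschitz to $k$ (Proposition~\ref{prop:key}). Applied to $k$, it gives hyperbolicity and rough starlikeness. Applied to the pullback of another quasihyperbolic metric, it gives quasisymmetry with an explicit $\eta$. Its input, Lemma~\ref{lem:top}, is a weak form of the theorem of Gehring and Osgood \cite{GO} that quasihyperbolic geodesics are uniform curves; see also \cite[Theorem 2.10]{BHK}. The auxiliary points in its proof are modelled on \cite[Lemma 3.14]{BHK}. The proposition is an interior version of the quasisymmetric boundary correspondence in \cite[Theorem 3.6]{BHK}. Related statements appear in \cite{V2} for domains in Banach spaces and in \cite{Z} for locally compact spaces. The distortion of differences of Gromov products under quasiisometries is studied in \cite{BoS}.

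The remaining steps are standard, and we include their proofs. The paper \cite{GGH} also contains results on general densities, general quasigeodesics, and unbounded or inner uniform spaces. These are not needed for Theorem~\ref{thm:main} and are not reproved here.

\medskip
\textbf{Organization of the paper.} Section~\ref{sec:pre} collects elementary facts. Theorems~\ref{thm:D} and~\ref{thm:Q} are proved in Sections~\ref{sec:D} and~\ref{sec:Q}, and Theorems~\ref{thm:maps} and~\ref{thm:main} in Section~\ref{sec:final}.

\medskip
\textbf{Notation.} We use $\wedge$ and $\vee$ for minimum and maximum. We write $a\asymp b$ if $C^{-1}b\le a\le Cb$, and $a\doteq b$ if $|a-b|\le C$. The constant $C\ge1$ depends only on the stated data and may change from line to line.

\section{Preliminaries}\label{sec:pre}

\subsection{Conformal metrics and elementary estimates}
Suppose that any two points $y,z$ of a metric space $(Z,d)$ are joined by a curve of length at most $A\,d(y,z)$. Let $g\colon Z\to(0,\infty)$ be continuous, and let $d_g=\inf_\gamma\int_\gamma g\,ds$. Then $d_g$ is a length metric with the same topology and the same rectifiable curves as $d$, and its length element is $g\,ds$ (cf.\ \cite[Lemma 2.6]{BHK}). Indeed, passing to the inner metric changes neither the topology nor lengths, and in a length space $d_g(y,z)/d(y,z)\to g(x)$ as $y,z\to x$. This applies to both $d_\varepsilon$ and $k$.

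In a uniform space we set
\[
r(x,y)=d_\Omega(x)+d(x,y),\qquad
j(x,y)=\log\Big(1+\frac{d(x,y)}{d_\Omega(x)\wedge d_\Omega(y)}\Big).
\]
Since $d_\Omega$ is $1$-Lipschitz, $r(x,y)\ge d_\Omega(x)\vee d_\Omega(y)$. The first estimate below is well known; see \cite{GO} and \cite[Lemma 2.13]{BHK}.

\begin{lem}\label{lem:jk}
In an $A$-uniform space,
\begin{gather}
\Big|\log\frac{d_\Omega(x)}{d_\Omega(y)}\Big|\le j(x,y)\le k(x,y)\le6A^2j(x,y),\label{eq:jk}\\
d(x,y)\asymp r(x,y)\,\big(1\wedge k(x,y)\big),\label{eq:factor}\\
k(y,z)\asymp d(y,z)/d_\Omega(x)\qquad\text{if }k(x,y)\vee k(x,z)\le\Lambda.\label{eq:local}
\end{gather}
The constants depend only on $A$, and in \eqref{eq:local} also on $\Lambda$.
\end{lem}

\begin{proof}
At arclength $s$ along a curve issuing from $x$ we have $d_\Omega\le d_\Omega(x)+s$. Integrating, and using symmetry, gives $j\le k$. The first inequality in \eqref{eq:jk} holds because $d_\Omega$ is $1$-Lipschitz. Now let $u$ lie at arclength $s$ from $x$ on the first half of an $A$-uniform curve from $x$ to $y$. Then
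\[
d_\Omega(x)+s\le d_\Omega(u)+2s\le3A\,d_\Omega(u).
\]
So this half has $k$-length at most $3A\log(1+A\,d(x,y)/d_\Omega(x))\le3A^2j(x,y)$. The other half is treated in the same way, and \eqref{eq:jk} follows.

Since $r(x,y)\asymp (d_\Omega(x)\wedge d_\Omega(y))+d(x,y)$, we have $d/r\asymp1-e^{-j}\asymp1\wedge k$, which is \eqref{eq:factor}. Under the hypothesis of \eqref{eq:local}, the estimate \eqref{eq:jk} gives $r(y,z)\asymp d_\Omega(y)\asymp d_\Omega(x)$, and $k(y,z)\le2\Lambda$. Hence \eqref{eq:local} follows from \eqref{eq:factor}.
\end{proof}

\subsection{Gromov hyperbolic spaces}
Written out, \eqref{eq:hyp} is the four-point inequality
\begin{equation}\label{eq:four}
|x-z|+|y-w|\le\big(|x-y|+|z-w|\big)\vee\big(|y-z|+|x-w|\big)+2\delta.
\end{equation}
We recall Gromov's observation that one base point is enough.

\begin{lem}\label{lem:base}
If \eqref{eq:hyp} holds for one point $w$ and all $x,y,z$, then it holds for all base points with $2\delta$ in place of $\delta$.
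\end{lem}

\begin{proof}
We check \eqref{eq:four}, with $2\delta$ for $\delta$, for four points $x,y,z,p$. It is invariant under cyclic permutations of these points. So we may assume that $(x|y)_w$ is the largest of $(x|y)_w$, $(y|z)_w$, $(z|p)_w$, $(p|x)_w$. Then $(x|z)_w\ge(y|z)_w-\delta$ and $(y|p)_w\ge(x|p)_w-\delta$. Adding gives $|x-z|+|y-p|\le|y-z|+|x-p|+4\delta$.
\end{proof}

An arc from $x$ to $y$ is \emph{$h$-short} if its length is at most $|x-y|+h$; a single point counts as an arc. In a length space such arcs exist for every $h>0$, and their subarcs are again $h$-short. A sequence $(y_i)$ is a \emph{Gromov sequence} if $(y_i|y_m)_w\to\infty$ as $i,m\to\infty$.

\begin{defn}[Roughly starlike spaces {\cite{V1,GGH}}]\label{def:star}
A \emph{$(\nu,h)$-road from $w$} is a sequence of $h$-short arcs $\alpha_i\colon[0,T_i]\to X$, parametrized by arclength from $w$, such that $T_i$ increases to $\infty$ and $|\alpha_i(t)-\alpha_m(t)|\le\nu$ for $i\le m$ and $t\le T_i$. A hyperbolic space $X$ is \emph{roughly starlike} if there are $w\in X$ and $H,\nu,h\ge0$ such that every $x\in X$ satisfies $\dist(x,\bigcup_i\alpha_i)\le H$ for some $(\nu,h)$-road $(\alpha_i)$ from $w$.
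\end{defn}

The next proof shows that the endpoints of a road form a Gromov sequence, so a road always leads to a point of the Gromov boundary. Its second half is V\"ais\"al\"a's construction of roads \cite[Theorem 6.7]{V1}.

\begin{lem}\label{lem:star}
Let $X$ be $\delta$-hyperbolic and $w\in X$. Then $X$ is roughly starlike if and only if there is $H_0\ge0$ such that every $x\in X$ admits a Gromov sequence $(y_i)$ with
\begin{equation}\label{eq:star}
(x|y_i)_w\ge|x-w|-H_0\qquad\text{for all }i.
\end{equation}
\end{lem}

\begin{proof}
The Gromov product is $1$-Lipschitz in each of its three points. So moving $w$ only changes $H_0$, and we may use the same base point in both conditions. If $\alpha\colon[0,T]\to X$ is an $h$-short arc from $w$ to $y$, parametrized by arclength, then
\begin{equation}\label{eq:short}
(\alpha(t)|y)_w\ge\tfrac12\big((t-h)+(T-h)-(T-t)\big)=t-h.
\end{equation}

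Let $(\alpha_i)$ be a road within distance $H$ of $x$, and put $y_i=\alpha_i(T_i)$. By \eqref{eq:short}, $(y_i|y_m)_w\ge T_i-h-\nu$ for $i\le m$, so $(y_i)$ is a Gromov sequence. There is $t$ such that $|x-\alpha_i(t)|\le H_1:=H+\nu+1$ for all large $i$. For these $i$,
\[
(x|y_i)_w\ge t-h-H_1\ge|x-w|-h-2H_1 .
\]
Discarding finitely many terms gives \eqref{eq:star}.

Conversely, assume \eqref{eq:star}. Pass to a subsequence with $(y_i|y_m)_w\ge i$ for $i\le m$. Fix $h>0$, and join $w$ to $y_i$ by an $h$-short arc $\alpha_i$; its length is at least $i$. For $t\le i\le m$, \eqref{eq:short} and two applications of \eqref{eq:hyp} give $(\alpha_i(t)|\alpha_m(t))_w\ge t-h-2\delta$. Hence $|\alpha_i(t)-\alpha_m(t)|\le2h+4\delta$, and the arcs $\alpha_i|_{[0,i]}$ form a road. For $t=|x-w|\le i$ we obtain in the same way $(x|\alpha_i(t))_w\ge t-H_0-h-\delta$. Thus $|x-\alpha_i(t)|\le2(H_0+h+\delta)$.
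\end{proof}

\section{The Gehring--Hayman inequality and uniformity of $X_\varepsilon$}\label{sec:D}

In this section we prove Theorem~\ref{thm:D}. Multiplying the metric of $X$ by $\varepsilon$ multiplies $\delta$, $H_0$ and $d_\varepsilon$ by $\varepsilon$. It changes neither $k_\varepsilon$ nor the uniformity constant. We therefore assume that $\varepsilon=1$ and $\delta\le\log2$. Put
\[
\rho(x)=e^{-|x-w|},\qquad q(x,y)=e^{-(x|y)_w},\qquad\ell_\rho(\gamma)=\int_\gamma\rho\,ds,
\]
and write $X_\rho=(X,d_\rho)$ for the deformed space. By \eqref{eq:hyp} and the triangle inequality,
\begin{gather}
q(x,z)\le2\big(q(x,y)\vee q(y,z)\big),\label{eq:ultra}\\
\rho(x)\vee\rho(y)\le q(x,y)\le e^{|x-y|}\big(\rho(x)\wedge\rho(y)\big).\label{eq:harnack}
\end{gather}

\subsection{A lower bound for all curves}

\begin{prop}\label{prop:lower}
Every rectifiable curve $\gamma$ from $x$ to $y$ satisfies
\[
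q(x,y)\,(1\wedge|x-y|)\le2e^2\,\ell_\rho(\gamma).
\]
\end{prop}

\begin{proof}
If $\ell(\gamma)\le1$, then $\rho\ge\rho(x)/e\ge q(x,y)/e^2$ on $\gamma$ by \eqref{eq:harnack}, and the claim follows.

Suppose that $\ell(\gamma)>1$, and let $\gamma_0=\gamma$. Given $\gamma_n$, with endpoints $x_n,y_n$, cut it into two halves of equal $\rho$-length. Let $\gamma_{n+1}$ be a half whose endpoints have the larger value of $q$. By \eqref{eq:ultra},
\[
q(x,y)\le2^nq(x_n,y_n),\qquad\ell_\rho(\gamma_n)=2^{-n}\ell_\rho(\gamma).
\]
As $\rho$ has a positive minimum on $\gamma$, there is a first $n\ge1$ with $\ell(\gamma_n)\le1$. For this $n$ we have $q(x_n,y_n)\le e\rho(x_n)$. The curve $\gamma_{n-1}$ is longer than $1$, so it has a subcurve of length $1$ through $x_n$. Hence $\rho(x_n)\le e\,\ell_\rho(\gamma_{n-1})$, and
\[
q(x,y)\le2^ne^2\,\ell_\rho(\gamma_{n-1})=2e^2\,\ell_\rho(\gamma).\qedhere
\]
\end{proof}

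\subsection{Upper bounds for short arcs}

\begin{prop}\label{prop:upper}
Let $\gamma$ be a $(1\wedge|x-y|)$-short arc from $x$ to $y$. Then
\begin{gather}
\ell_\rho(\gamma)\le2\sqrt e\;q(x,y)\,(1\wedge|x-y|),\label{eq:upper}\\
\ell_\rho(\gamma[x,u])\wedge\ell_\rho(\gamma[u,y])\le4e\,\rho(u)\qquad\text{for }u\in\gamma.\label{eq:cone}
\end{gather}
\end{prop}

\begin{proof}
Parametrize $\gamma$ by arclength on $[0,T]$, and put
\[
V(t)=\big(|x-w|-t\big)\vee\big(|y-w|-(T-t)\big).
\]
The triangle inequality gives $|\gamma(t)-w|\ge V(t)$. The four-point inequality \eqref{eq:four} gives $|\gamma(t)-w|+|x-y|\le V(t)+T+2\delta$. Hence
\begin{equation}\label{eq:V}
\rho(\gamma(t))\le e^{-V(t)}\le e^{2\delta+1}\rho(\gamma(t))\le4e\,\rho(\gamma(t)).
\end{equation}
With $t_0=\frac12(T+|x-w|-|y-w|)$ we have $V(t)=V(t_0)+|t-t_0|$ and $V(t_0)\ge(x|y)_w-\frac12$. Therefore $\ell_\rho(\gamma)\le\sqrt e\,q(x,y)(2\wedge T)$, and \eqref{eq:upper} follows from $T\le2|x-y|$. If $t\le t_0$, then $\int_0^te^{-V(s)}ds\le e^{-V(t)}$. If $t\ge t_0$, the same bound holds for the integral over $[t,T]$. Together with \eqref{eq:V}, this proves \eqref{eq:cone}.
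\end{proof}

The two propositions yield
\begin{equation}\label{eq:two}
\frac1{2e^2}\,q(x,y)(1\wedge|x-y|)\le d_\rho(x,y)\le4\,q(x,y)(1\wedge|x-y|).
\end{equation}
For the arcs of Proposition~\ref{prop:upper}, they also yield the Gehring--Hayman inequality
\begin{equation}\label{eq:GH}
\ell_\rho(\gamma)\le4e^{5/2}d_\rho(x,y)\le50\,d_\rho(x,y).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:D}}
By \eqref{eq:two}, $\diam X_\rho\le4$. We claim that $\partial X_\rho\neq\emptyset$ and, as in \cite[Lemma 4.16]{BHK}, that
\begin{equation}\label{eq:dist}
\rho(x)\le\dist(x,\partial X_\rho)\le4e^{H_0}\rho(x).
\end{equation}

Given $x$, take $(y_i)$ from Lemma~\ref{lem:star}. By \eqref{eq:two} it is a Cauchy sequence in $X_\rho$, and $d_\rho(x,y_i)\le4e^{H_0}\rho(x)$. Since $\rho(y_i)=q(y_i,y_i)\to0$, its limit is not in $X$. This proves that $\partial X_\rho\ne\emptyset$ and gives the upper bound.

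Next let $x_n\to\xi\in\partial X_\rho$. If $\rho(x_n)$ were bounded away from $0$ along a subsequence, that subsequence would be Cauchy in $X$ by \eqref{eq:harnack} and \eqref{eq:two}. It would then converge in $X$, which is impossible. So $\rho(x_n)\to0$. Moreover, $\rho$ is $1$-Lipschitz for $d_\rho$, because $|(\rho\circ\gamma)'|\le\rho\circ\gamma$ almost everywhere on any curve parametrized by arclength. Thus $\rho(x)\le d_\rho(x,\xi)$, and \eqref{eq:dist} is proved.

By \eqref{eq:cone}, \eqref{eq:GH} and \eqref{eq:dist}, the space $X_\rho$ is $50$-uniform. Its quasihyperbolic length element is $\rho\,ds/\dist(\cdot,\partial X_\rho)$, which lies between $\frac14e^{-H_0}ds$ and $ds$ by \eqref{eq:dist}. As $X$ is a length space, the bounds for $k_\varepsilon$ follow.\qed

\section{Gromov products in uniform spaces}\label{sec:Q}

Throughout this section, $(\Omega,d)$ is a bounded $A$-uniform space, $w\in\Omega$, and $K$ is a length metric on $\Omega$. We fix $L,M\ge1$ such that
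\begin{equation}\label{eq:data}
L^{-1}k\le K\le Lk,\qquad\diam\Omega\le M\,d_\Omega(w).
\end{equation}
Constants depend only on $A$, $L$ and $M$. An arc is called \emph{short} if it is $1$-short for $K$. Gromov products are taken with respect to $K$, and $q(x,y)=e^{-(x|y)_w}$.

\subsection{Short arcs}
Along a short arc, $d_\Omega$ decays exponentially away from its maximum. This gives the following bound.

\begin{lem}\label{lem:top}
There is $C_1\ge1$ such that every short arc $\gamma$ from $x$ to $y$ satisfies $r(x,y)\le C_1\max_\gamma d_\Omega$.
\end{lem}

\begin{proof}
Let $d_\Omega$ attain its maximum $b$ on $\gamma$ at $z$. Let $u\in\gamma$, and let $\tau$ be the $k$-length of $\gamma[u,z]$. Then $d(u,z)\le\tau b$. With $E=6A^2L^2$, shortness and \eqref{eq:jk} give
\[
\tau\le L\big(K(u,z)+1\big)\le L+E\log\Big(1+\frac{\tau b}{d_\Omega(u)}\Big)\le L+E\log\frac{(1+\tau)b}{d_\Omega(u)} .
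\]
Thus $d_\Omega(u)\le b(1+\tau)e^{(L-\tau)/E}$. The $d$-length of $\gamma$ is the integral of $d_\Omega$ against $k$-arclength, so
\[
r(x,y)\le b+2b\int_0^\infty(1+\tau)e^{(L-\tau)/E}\,d\tau=:C_1b.\qedhere
\]
\end{proof}

\subsection{The main estimate}
For $B\ge1$, write $\eta_B(t)=B\,(t^B\vee t^{1/B})$.

\begin{prop}\label{prop:key}
There is $B=B(A,L,M)$ such that for all $x,y,z\in\Omega$, not necessarily distinct,
\[
\frac{q(x,y)}{q(x,z)}\le\eta_B\Big(\frac{r(x,y)}{r(x,z)}\Big)
\qquad\text{and}\qquad
\frac{r(x,y)}{r(x,z)}\le\eta_B\Big(\frac{q(x,y)}{q(x,z)}\Big).
\]
\end{prop}

\begin{proof}
\textbf{Step 1.} \emph{Points at a given scale.}
Put $c=1/(C_1\vee2M)$. Suppose that $\gamma$ is a short arc issuing from $x$, that $t\ge d_\Omega(x)$, and that $\max_\gamma d_\Omega\ge ct$. Let $v$ be the first point of $\gamma$ with $d_\Omega(v)\ge ct$. Then $d_\Omega(v)=d_\Omega(x)\vee ct$, and this is the maximum of $d_\Omega$ on $\gamma[x,v]$. By Lemma~\ref{lem:top},
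\begin{equation}\label{eq:scale}
ct\le d_\Omega(v)\le t,\qquad d(x,v)\le C_1t.
\end{equation}
For each $x$, fix a short arc $\alpha_x$ from $x$ to $w$. If $d_\Omega(x)\le t\le2\diam\Omega$, then $d_\Omega(w)\ge ct$ by \eqref{eq:data}, so the construction applies to $\alpha_x$. Call the resulting point $x_t$. It moves monotonically towards $w$ as $t$ increases.

\smallskip
\textbf{Step 2.} \emph{If $t=r(x,y)$, then $(x|y)_w\doteq K(x_t,w)$.}
We have $d_\Omega(x)\vee d_\Omega(y)\le t\le2\diam\Omega$, so $x_t$ and $y_t$ are defined. By Lemma~\ref{lem:top}, Step 1 also applies to a short arc from $x$ to $y$, and gives a point $v$ on that arc. By \eqref{eq:scale}, the points $v,x_t,y_t$ all satisfy $d_\Omega\ge ct$, and their mutual $d$-distances are at most $(2C_1+1)t$. By \eqref{eq:jk}, their mutual $K$-distances are at most $C$. Each of the three points lies on a short arc, so
\begin{align*}
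K(x,w)&\doteq K(x,v)+K(v,w),\\
K(y,w)&\doteq K(y,v)+K(v,w),\\
K(x,y)&\doteq K(x,v)+K(v,y).
\end{align*}
It follows that $(x|y)_w\doteq K(v,w)\doteq K(x_t,w)$.

\smallskip
\textbf{Step 3.} \emph{Comparison of two scales.}
Let $s=r(x,y)$ and $t=r(x,z)$, and suppose first that $s\le t$. Then $x_t$ lies on the short arc $\alpha_x[x_s,w]$, and Step 2 gives
\[
(x|y)_w-(x|z)_w\doteq K(x_s,w)-K(x_t,w)\doteq K(x_s,x_t).
\]
By \eqref{eq:scale} and \eqref{eq:jk},
\[
\log\frac{ct}{s}\le k(x_s,x_t)\le6A^2\log\Big(1+\frac{2C_1t}{cs}\Big).
\]
Put $R=s/t$. Combining the last two displays and exponentiating, we obtain
\[
e^{-C}\big(R^C\wedge R^{1/C}\big)\le\frac{q(x,y)}{q(x,z)}\le e^C\big(R^C\vee R^{1/C}\big).
\]
This statement is unchanged when $y$ and $z$ are interchanged, so it also holds for $s>t$. The proposition follows with $B=e^{C^2}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:Q}}
Choose $w$ with $d_\Omega(w)\ge\frac12\sup d_\Omega$. The midpoint of an $A$-uniform curve from $x$ to $y$ satisfies $d_\Omega\ge d(x,y)/(2A)$. So \eqref{eq:data} holds with $K=k$, $L=1$ and $M=4A$, and Proposition~\ref{prop:key} applies with $B=B(A)$.

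\smallskip
\emph{Completeness.} By \eqref{eq:jk}, a $k$-Cauchy sequence is $d$-Cauchy and stays at a positive distance from $\partial\Omega$. It therefore converges in $\Omega$.

\smallskip
\emph{Hyperbolicity.} In proving \eqref{eq:hyp} we may assume by symmetry that $d(y,z)\le d(x,y)$. Then $r(x,z)\le2r(x,y)$, so $q(x,z)\le\eta_B(2)\,q(x,y)$. This gives \eqref{eq:hyp} at $w$ with constant $\log\eta_B(2)$, and Lemma~\ref{lem:base} gives it at every base point.

\smallskip
\emph{Rough starlikeness.} Given $x$, choose points $y_i\in\Omega$ with $d(x,y_i)\le2d_\Omega(x)$ that converge to a point of $\partial\Omega$. Since $q(y_i,w)=1$ and $r(y_i,w)\ge d_\Omega(w)$,
\[
q(y_i,y_m)\le\eta_B\big(r(y_i,y_m)/d_\Omega(w)\big)\to0\qquad\text{as }i,m\to\infty.
\]
So $(y_i)$ is a Gromov sequence. Also $r(x,y_i)\le3r(x,x)$, whence $q(x,y_i)\le\eta_B(3)\,q(x,x)$. This is \eqref{eq:star} with $H_0=\log\eta_B(3)$, and Lemma~\ref{lem:star} completes the proof.\qed

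\section{The one-to-one correspondence}\label{sec:final}

\subsection{Proof of Theorem~\ref{thm:maps}}
Let $f\colon(\Omega,d)\to(\Omega',d')$ be a homeomorphism of bounded $A$-uniform spaces. Use $f$ to identify the two underlying sets, and mark by a prime the quantities that belong to $d'$.

\smallskip
\emph{Quasiisometries are quasisimilarities.} Suppose that $L^{-1}k\le k'\le Lk$. Fix $w$, and choose $M$ so that the second condition in \eqref{eq:data} holds in both spaces. Constants now depend only on $A,L,M$. For distinct $x,y,z$ put
\[
t=\frac{d(x,y)}{d(x,z)},\qquad R=\frac{r(x,y)}{r(x,z)}=\frac{d_\Omega(x)+d(x,y)}{d_\Omega(x)+d(x,z)},
\]
and define $t'$ and $R'$ in the same way. Apply Proposition~\ref{prop:key} to both spaces with the \emph{same} metric $K=k'$, and hence with the same function $q$. With $\beta=B^2$, this gives
\[
R'\le\eta_B(\eta_B(R))\le C\big(R^\beta\vee R^{1/\beta}\big).
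\]
By \eqref{eq:factor}, $d'/r'\asymp d/r$, so $t'/R'\asymp t/R$. Since $R$ lies between $1$ and $t$,
\[
t'\le Ct\,\big(R^{\beta-1}\vee R^{1/\beta-1}\big)\le C\big(t^\beta\vee t^{1/\beta}\big).
\]
This proves \eqref{eq:qs}. By \eqref{eq:jk}, all points of $B(x,\frac12d_\Omega(x))$ are within bounded $k$-distance of $x$, and hence within bounded $k'$-distance. For $y,z$ in this ball, \eqref{eq:local} gives
\[
\frac{d'(y,z)}{d_{\Omega'}(x)}\asymp k'(y,z)\asymp k(y,z)\asymp\frac{d(y,z)}{d_\Omega(x)}.
\]
This is \eqref{eq:sim} with $\lambda=\frac12$ and $c_x=d_{\Omega'}(x)/d_\Omega(x)$.

\smallskip
\emph{Quasisimilarities are quasiisometries.} Suppose that $f$ is a quasisimilarity with data $(\eta,L,\lambda)$. Constants now depend only on $A$ and these data. Fix two points $p_1\ne p_2$. Every $x$ is at distance at least $\frac12d(p_1,p_2)$ from one of them. So \eqref{eq:qs} gives
\[
d'(x,y)\le\eta\big(2d(x,y)/d(p_1,p_2)\big)\diam\Omega'\qquad\text{if }d(x,y)<\tfrac12d(p_1,p_2).
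\]
Thus $f$ is uniformly continuous. So is $f^{-1}$, which is quasisymmetric with function $t\mapsto1/\eta^{-1}(1/t)$. Hence $f$ extends to a homeomorphism of the completions. The extension identifies the boundaries and satisfies \eqref{eq:qs}.

Given $x\in\Omega$, use connectedness to choose $y$ with $d(x,y)=\frac\lambda2d_\Omega(x)$. By \eqref{eq:qs}, every $\xi\in\partial\Omega$ satisfies $d'(x,y)\le\eta(1)\,d'(x,\xi)$. If $d(x,\xi)\le2d_\Omega(x)$, then also $d'(x,\xi)\le\eta(4/\lambda)\,d'(x,y)$. Together with \eqref{eq:sim}, this gives
\[
d_{\Omega'}(x)\asymp d'(x,y)\asymp c_x\,d_\Omega(x).
\]
For $u,v$ close enough to $x$, \eqref{eq:sim} and \eqref{eq:local} with $\Lambda=1$ now yield
\[
k'(u,v)\asymp\frac{d'(u,v)}{d_{\Omega'}(x)}\asymp\frac{d(u,v)}{d_\Omega(x)}\asymp k(u,v),
\]
with constants independent of $x$. So the $k$-length and the $k'$-length of every curve are comparable. Both are length metrics, and therefore $k'\asymp k$.\qed

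\subsection{Proof of Theorem~\ref{thm:main}}
By Theorem~\ref{thm:Q}, $\mathcal Q$ takes bounded uniform spaces to complete roughly starlike hyperbolic spaces. By Theorem~\ref{thm:maps}, it induces a well-defined and injective map from quasisimilarity classes to quasiisometry classes. Let $X$ be complete, roughly starlike and $\delta$-hyperbolic, and let $\varepsilon\delta\le\log2$. By Theorem~\ref{thm:D}, $X_\varepsilon$ is a bounded uniform space and $\mathcal Q(X_\varepsilon)$ is quasiisometric to $X$. Hence the induced map is surjective, and its inverse sends the class of $X$ to the class of $X_\varepsilon$. In particular, the class of $X_\varepsilon$ depends only on the class of $X$, and not on $w$ or $\varepsilon$.\qed

\medskip
The proof also identifies the maps that realize the correspondence. By Theorems~\ref{thm:D} and~\ref{thm:maps}, every quasiisometry $X\to X'$ is a quasisimilarity $X_\varepsilon\to X'_{\varepsilon'}$, and the identity $\Omega\to(\Omega,k)_\varepsilon$ is a quasisimilarity. If $d_\Omega(w)\ge\frac12\sup d_\Omega$, then \eqref{eq:dist} shows that $M=4A$ serves for both $\Omega$ and $(\Omega,k)_\varepsilon$. The data of this identity map then depend only on $A$ and $\varepsilon$, as in \cite[Proposition 6.3]{GGH}.

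\end{document}
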